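\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Gpres}[2]{\operatorname{Gp}\bigl\langle #1\:|\:#2 \bigr\rangle}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BS}{\operatorname{BS}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title[Membership problems for Higman groups]{Membership problems for Higman's group\\ and its generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the subgroup membership problem in Higman's group, the first example of an infinite finitely presented group with no non-trivial finite quotients. Its word problem is known to be decidable in polynomial time, and it does not contain $\Z^2$. We prove that it contains a fixed finitely generated subgroup in which membership is undecidable. We prove the same for the Higman groups on any number $n\geq 4$ of generators, and more generally for every cycle of $n\geq 4$ Baumslag--Solitar groups $\BS(1,k_i)$ with $k_i\neq 0,-1$. As a consequence, the Higman groups have finitely generated subgroups whose distortion has no recursive bound. The proof lifts subgroups along a map onto a graph product of finite cyclic groups, using a section which is not a homomorphism but which respects cosets of the generating cyclic subgroups.
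\end{abstract}
\maketitle

\section{Introduction and summary of results}

The subgroup membership problem for a group asks for an algorithm which, given finitely many elements, decides whether the first lies in the subgroup generated by the others. It contains the word problem as a special case, and it can be much harder. In 1958 Mihailova \cite{Mihailova1958} showed that it is undecidable in the direct product $F_2\times F_2$ of two free groups, and Rips \cite{Rips1982} later constructed small cancellation groups in which it is undecidable. On the positive side, Kapovich, Weidmann \& Myasnikov \cite{KWM2005} solved it for many graphs of groups whose edge groups satisfy the ascending chain condition on subgroups, including right-angled Artin groups of chordal graphs. Very recently Kazachkov \cite{Kazachkov2026} proved that it is undecidable in all other right-angled Artin groups.

This paper concerns the \emph{Higman groups}
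\[
H_n=\Gpres{a_1,\dots,a_n}{a_i^{-1}a_{i+1}a_i=a_{i+1}^2\ \ (i\in\Z/n\Z)},\qquad n\geq 4.
\]
Higman \cite{Higman1951} proved that $H_4$ is infinite and has no non-trivial finite quotients, and deduced the existence of a finitely generated infinite simple group. Since then $H_4$ has been a standard test case in combinatorial and geometric group theory. It is SQ-universal by Schupp \cite{Schupp1971} and acylindrically hyperbolic by Minasyan \& Osin \cite{MinasyanOsin2015}. Short words can represent powers of a generator whose exponents are towers of exponentials, and for this reason $H_4$ was a candidate for a group with a very hard word problem. However, Diekert, Laun \& Ushakov \cite{DLU2012} solved its word problem in polynomial time, and Laun \cite{Laun2014} extended this to all $H_n$ and to other exponents.

These algorithms decide membership in particular free subgroups over which the groups split. Membership in arbitrary finitely generated subgroups has, to our knowledge, remained open for every $n\geq 4$, and the results above do not settle it. The standard splittings of $H_n$ are over non-abelian free groups, so the methods of \cite{KWM2005} do not apply to them. In the other direction, Martin \cite[Theorem~F]{Martin2017} proved that $H_4$ does not contain $\Z^2$. It therefore contains neither $F_2\times F_2$ nor any other non-free right-angled Artin group, so undecidability cannot be inherited from \cite{Mihailova1958} or \cite{Kazachkov2026} through an embedding.

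Our first main result (Theorem~\ref{thm_H4}) is that $H_4$ contains a fixed finitely generated subgroup in which membership is undecidable. Our second (Theorem~\ref{thm_main}) extends this to every $H_n$ with $n\geq 4$, and allows the exponent $2$ in each relation to be replaced by any integer other than $0$ and $-1$.

For $H_4$ the proof is summarized by the diagram
\[
H_4\ \geq\ K=\gen{a_1^3,a_2^3,a_3^3,a_4^3}\ \xrightarrow{\ \varphi\ }\ Q=(\Z_7*\Z_7)\times(\Z_7*\Z_7)\ \geq\ F_2\times F_2,
\]
where $\Z_7$ is cyclic of order $7$. In Section~\ref{sec_powers} we show that $K$ has the same presentation as $H_4$, with exponent $8$ in place of $2$. Modulo seventh powers of the generators its relations become commutation relations, and this gives $\varphi$. Having $Q$ as a quotient is not enough by itself, since free groups also map onto $Q$. The extra ingredient, constructed in Section~\ref{sec_lifting}, is a computable section of $\varphi$ which sends each coset of a generating cyclic subgroup into a coset of the corresponding cyclic subgroup of $K$. Using it we reduce membership in any finitely generated subgroup of $Q$ to membership in a finitely generated subgroup of $K$ (Theorem~\ref{thm_transfer}). The section is built by propagating exponents across a grid of squares, and in this respect it is related to the non-periodic flats which Martin \cite{Martin2017} found in the square complex of $H_4$.

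For $n\geq 5$ the same steps lead to a graph product of finite cyclic groups over a cycle of length $n$. This group is hyperbolic, so it does not contain $F_2\times F_2$. In Section~\ref{sec_graphproducts} we show that it still has a finitely generated subgroup with undecidable membership once its vertex groups are large (Theorem~\ref{thm_graphproduct}). We map a subgroup of finite index to $F_2\times F_2$, and prove that the preimage of the diagonal is finitely generated. That proof is a Morse-theoretic argument in the style of Bestvina \& Brady \cite{BestvinaBrady1997}, and the idea of defining the height function from labels on a finite cover follows Jankiewicz, Norin \& Wise \cite{JNW2021}. In Section~\ref{sec_general} we combine these results and record some consequences and open questions.

\section{Preliminaries}

Here we set up notation and collect the standard results that we shall use. A general reference is \cite{LyndonSchupp}. Throughout, $n\geq 4$, and indices of generators and of vertex groups are read modulo $n$.

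\subsection*{Membership problems}
Let $L$ be a subgroup of a finitely generated group $G$. We say that \emph{membership in $L$ is decidable} if some algorithm decides whether a given word in the generators of $G$ represents an element of $L$. This does not depend on the finite generating set of $G$. If $L\leq K\leq G$ with $K$ finitely generated, and membership in $L$ is undecidable within $K$, then it is undecidable within $G$.

\begin{theorem}[Mihailova \cite{Mihailova1958}; see {\cite[\S IV.4]{LyndonSchupp}}]\label{thm_Mihailova}
There is a finitely generated subgroup $M\leq F_2\times F_2$ which contains the diagonal, and in which membership is undecidable.
\end{theorem}

One takes a two-generator finitely presented group with undecidable word problem, and lets $M$ consist of the pairs of words that are equal in it.

\begin{lemma}\label{lem_finiteindex}
Let $P_0$ have finite index in a finitely generated group $P$, and let $M\leq P$ be finitely generated with undecidable membership. Then $M_0=M\cap P_0$ is finitely generated, and membership in $M_0$ is undecidable within $P_0$.
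\end{lemma}
\begin{proof}
We have $M=M_0g_1\cup\dots\cup M_0g_d$ for finitely many $g_j$, so $M_0$ is finitely generated. Given $g\in P$, we can decide which of the elements $gg_j^{-1}$ lie in $P_0$, and rewrite those in the generators of $P_0$. An algorithm for $M_0$ within $P_0$ would then decide whether $g\in M$.
\end{proof}

\subsection*{Amalgamated products}
A product $g_1\cdots g_r$ in $A*_CB$, with $r\geq 1$, is \emph{reduced} if its factors lie alternately in $A\setminus C$ and $B\setminus C$. By the normal form theorem \cite[\S IV.2]{LyndonSchupp}, a reduced product does not lie in $C$, and equal reduced products have their first factors in the same left coset of $C$.

\begin{lemma}\label{lem_amalgam}
Let $A'\leq A$ and $B'\leq B$ satisfy $A'\cap C=B'\cap C=C'$. Then the subgroup $K=\gen{A',B'}$ of $A*_CB$ is naturally isomorphic to $A'*_{C'}B'$. If a reduced product $g_1\cdots g_r$ lies in $K$, then $g_1\in A'C$ when $g_1\in A$, and $g_1\in B'C$ when $g_1\in B$.
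\end{lemma}
\begin{proof}
Every element of $A'*_{C'}B'$ outside $C'$ is a reduced product there, and this product remains reduced in $A*_CB$. Both statements now follow from the normal form theorem.
\end{proof}

\subsection*{Graph products over cycles}
The \emph{graph product} $Q$ of groups $G_1,\dots,G_n$ \emph{over the $n$-cycle} is the quotient of their free product by the relations $[G_i,G_{i+1}]=1$. A \emph{syllable} is a non-trivial element of some $G_i$. A \emph{shuffle} of a word in syllables exchanges two consecutive syllables, one from $G_i$ and one from $G_{i+1}$. A word is \emph{reduced} if no sequence of shuffles brings together two syllables from the same $G_i$. By Green's normal form theorem \cite{Green1990}, each $g\in Q$ is represented by a reduced word which is unique up to shuffles. We write $|g|$ for its length. When the $G_i$ are finite, reduced words can be computed.

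Let $E(g)$ be the set of those $i$ for which some reduced word for $g$ ends in a syllable from $G_i$. We need two immediate consequences of Green's theorem.
\begin{itemize}
\item[(G1)] Each coset $gG_i$ contains exactly one element $g^{(i)}$ with $i\notin E(g^{(i)})$. If $i\in E(g)$, then $|g^{(i)}|=|g|-1$.
\item[(G2)] If $g\neq 1$, then $E(g)$ is $\{i\}$ or $\{i,i+1\}$ for some $i$. In the second case $g$ has a reduced word ending in $zz'$, with $z\in G_i$ and $z'\in G_{i+1}$.
\end{itemize}

\subsection*{Generalized Higman groups}
For non-zero integers $k_1,\dots,k_n$ we set
\[
H(k_1,\dots,k_n)=\Gpres{a_1,\dots,a_n}{a_i^{-1}a_{i+1}a_i=a_{i+1}^{k_i}\ \ (i\in\Z/n\Z)}.
\]
Thus $H_n=H(2,\dots,2)$. Some authors conjugate on the other side; the two conventions are exchanged by inverting every generator.

\section{Subgroups generated by powers}\label{sec_powers}

The aim of this section is to pass to a subgroup in which the exponents $k_i$ are replaced by their powers.

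\begin{prop}\label{prop_powers}
Let $N\geq 1$ be coprime to each of the non-zero integers $k_1,\dots,k_n$. Then the subgroup of $H(k_1,\dots,k_n)$ generated by the elements $x_i=a_i^N$ is isomorphic to $H(k_1^N,\dots,k_n^N)$, with the $x_i$ as its standard generators.
\end{prop}

We follow Higman's decomposition of the group into amalgamated products. For integers $i<j\leq i+n-2$, let $H_{[i,j]}$ be the group with generators $a_i,\dots,a_j$ and relations $a_l^{-1}a_{l+1}a_l=a_{l+1}^{k_l}$ for $i\leq l<j$. Let $K_{[i,j]}$ be its subgroup generated by $x_i,\dots,x_j$, where $x_l=a_l^N$.

\begin{lemma}\label{lem_paths}
With $N$ as in Proposition~\ref{prop_powers}, the following hold in $H_{[i,j]}$.
\begin{enumerate}
\item[(i)] The relations $x_l^{-1}x_{l+1}x_l=x_{l+1}^{k_l^N}$, for $i\leq l<j$, present $K_{[i,j]}$.
\item[(ii)] If $a_i^ra_j^s=1$, then $r=s=0$.
\item[(iii)] If $a_i^ra_j^s$ or $a_j^sa_i^r$ lies in $K_{[i,j]}$, then $N$ divides $r$ and $s$.
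\item[(iv)] If $j\geq i+2$, then $a_i$ and $a_j$ freely generate a free group, whose intersection with $K_{[i,j]}$ is $\gen{x_i,x_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j-i$. Suppose $j=i+1$, and put $k=k_i$. Then $H_{[i,j]}=\BS(1,k)=\Z\ltimes\Z[1/k]$, and each element is uniquely of the form $a_i^ra_j^s$ with $r\in\Z$ and $s\in\Z[1/k]$. This gives (ii). As $\Z[1/k^N]=\Z[1/k]$, the subgroup $K_{[i,j]}$ consists of the elements with $r\in N\Z$ and $s\in N\Z[1/k]$. It is therefore $\BS(1,k^N)$ on the generators $x_i,x_j$, which gives (i). Since $N$ is coprime to $k$, we have $N\Z[1/k]\cap\Z=N\Z$. This gives (iii) for $a_i^ra_j^s$, and the other case follows by taking inverses.

Now let $j\geq i+2$. By (ii) for the shorter intervals,
\[
H_{[i,j]}=H_{[i,i+1]}*_CH_{[i+1,j]},\qquad C=\gen{a_{i+1}}\cong\Z.
\]
By (iii), both $K_{[i,i+1]}$ and $K_{[i+1,j]}$ meet $C$ in $\gen{x_{i+1}}$, so Lemma~\ref{lem_amalgam} applies and gives (i). By (ii), a non-empty alternating product $w$ of non-trivial powers of $a_i$ and $a_j$ is reduced. Hence $a_i,a_j$ freely generate a free group.

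Suppose that such a $w$ lies in $K_{[i,j]}$. If $w$ begins with $a_i^r$, then $a_i^r\in K_{[i,i+1]}C$ by Lemma~\ref{lem_amalgam}. If it begins with $a_j^r$, then $a_j^r\in K_{[i+1,j]}C$. In both cases $N$ divides $r$, by (iii). Deleting this first factor leaves a shorter product in $K_{[i,j]}$, and by repeating the argument we obtain $w\in\gen{x_i,x_j}$. This proves (iv), which implies (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_powers}]
As $n\geq 4$, Lemma~\ref{lem_paths}(iv) applies to the intervals $[1,3]$ and $[3,n+1]$. Hence
\[
H(k_1,\dots,k_n)=H_{[1,3]}*_{\gen{a_1,a_3}}H_{[3,n+1]},
\]
and both $K_{[1,3]}$ and $K_{[3,n+1]}$ meet the amalgamated subgroup in $\gen{x_1,x_3}$. By Lemma~\ref{lem_amalgam} they generate their amalgamated product over $\gen{x_1,x_3}$. This has the required presentation by Lemma~\ref{lem_paths}(i).
\end{proof}

\section{The membership problem in Higman's group}\label{sec_lifting}

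In this section we prove our first main result.

\begin{theorem}\label{thm_H4}
Higman's group $H_4$ contains a fixed finitely generated subgroup in which membership is undecidable.
\end{theorem}

We deduce it from a general statement, which will be used again in Section~\ref{sec_general}.

\begin{theorem}\label{thm_transfer}
Let $K=H(\mu_1,\dots,\mu_n)$, and let $m_1,\dots,m_n\geq 3$ be odd integers with $\mu_i\equiv 1\pmod{m_{i+1}}$ for all $i$. Let $Q$ be the graph product over the $n$-cycle of cyclic groups of orders $m_1,\dots,m_n$. Then for every finitely generated subgroup $L\leq Q$ there is a finitely generated subgroup $\widehat L\leq K$ such that membership in $L$ reduces to membership in $\widehat L$.
\end{theorem}

Write $x_1,\dots,x_n$ for the standard generators of $K$, and $G_i=\gen{b_i}$ for the vertex groups of $Q$. Since $b_{i+1}^{\mu_i}=b_{i+1}$, there is a homomorphism
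\[
\varphi\colon K\to Q,\qquad x_i\mapsto b_i.
\]
(That exponents congruent to $1$ modulo a prime give rise to many quotients is known; see Glebsky \cite{Glebsky2016}.) In $K$, the commutation of $b_i$ and $b_{i+1}$ is replaced by the identities
\begin{equation}\label{eq_square}
x_{i+1}^{\beta}x_i^{\alpha}=x_i^{\alpha}x_{i+1}^{\beta\mu_i^{\alpha}}\qquad(\alpha\geq 0,\ \beta\in\Z).
\end{equation}
We use them to lift the elements of $Q$ one at a time, working outwards from the identity so that every exponent which occurs is positive.

\begin{construction}\label{con_section}
By induction on $|g|$ we define an element $s(g)\in K$ for each $g\in Q$, and a positive even integer $e(g,i)$ for each $i\in E(g)$, so that
\begin{equation}\label{eq_invariant}
\varphi(s(g))=g,\qquad\text{and}\qquad s(g)=s(g^{(i)})\,x_i^{e(g,i)}\quad\text{for all }i\in E(g).
\end{equation}
Set $s(1)=1$. For $g\neq 1$ there are two cases, by (G2).

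Suppose that $E(g)=\{i\}$. As $m_i$ is odd, there is a least positive even integer $e$ with $g=g^{(i)}b_i^{e}$. Set $e(g,i)=e$ and $s(g)=s(g^{(i)})x_i^{e}$.

Suppose that $E(g)=\{i,i+1\}$. Write $g=fzz'$, where $z\in G_i$, $z'\in G_{i+1}$ and $|f|=|g|-2$. Then $g^{(i)}=fz'$ and $g^{(i+1)}=fz$, while $(fz)^{(i)}=(fz')^{(i+1)}=f$. With $\alpha=e(fz,i)$ and $\beta=e(fz',i+1)$, the inductive hypothesis gives
\[
s(fz)=s(f)x_i^{\alpha},\qquad s(fz')=s(f)x_{i+1}^{\beta},\qquad b_i^{\alpha}=z.
\]
By \eqref{eq_square} we may define
\[
s(g)=s(fz')\,x_i^{\alpha}=s(fz)\,x_{i+1}^{\beta\mu_i^{\alpha}},\qquad e(g,i)=\alpha,\qquad e(g,i+1)=\beta\mu_i^{\alpha}.
\]
The integer $\beta\mu_i^{\alpha}$ is even because $\beta$ is, and it is positive because $\beta>0$, $\mu_i\neq 0$ and $\alpha$ is even. So \eqref{eq_invariant} holds in both cases.
\end{construction}

\begin{example}
Let $\mu_i=8$ and $m_i=7$ for all $i$. Then $s(b_1)=x_1^8$ and $s(b_2)=x_2^8$, and $s(b_1b_2)=x_2^8x_1^8=x_1^8x_2^{8^9}$. The exponents grow quickly, but their residues modulo $7$ do not change.
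\end{example}

\begin{lemma}\label{lem_section}
A word representing $s(g)$ can be computed from a word representing $g$. For all $g\in Q$ and all $i$ there is an integer $e\equiv 1\pmod{m_i}$ with $s(gb_i)=s(g)x_i^e$.
\end{lemma}
\begin{proof}
Each step of Construction~\ref{con_section} is effective, because reduced words in $Q$ can be computed. By (G1) and \eqref{eq_invariant}, the map $s$ sends the whole coset $gG_i$ into $s(g^{(i)})\gen{x_i}$. Hence $s(gb_i)=s(g)x_i^e$ for some integer $e$. Applying $\varphi$ gives $b_i=b_i^e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_transfer}]
The $b_i$ have finite order, so we may choose positive words $w_1,\dots,w_d$ in the $b_i$ which generate $L$ as a monoid. For a positive word $u$ in the $b_i$, let $\widehat u\in K$ be obtained by replacing each $b_i$ with $x_i$. Let $\widehat L$ be the subgroup of $K$ generated by the finitely many elements
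\[
\widehat w_1,\dots,\widehat w_d\qquad\text{and}\qquad \widehat u\,x_i^{m_i}\,\widehat u^{\,-1},
\]
where $1\leq i\leq n$ and $u$ is a possibly empty prefix of some $w_l$. We claim that
\begin{equation}\label{eq_reduction}
g\in L\iff s(g)\in\widehat L\qquad\text{for all }g\in Q.
\end{equation}
Since $s$ is computable, this proves the theorem.

We have $\varphi(\widehat L)=L$, so $s(g)\in\widehat L$ implies $g\in L$. For the converse, as $s(1)=1$, it is enough to show that $s(g)\in\widehat L$ implies $s(gw_l)\in\widehat L$ for each $l$. Suppose then that $s(g)\in\widehat L$. We show by induction that $s(gu)\in\widehat L\,\widehat u$ for every prefix $u$ of $w_l$. This holds when $u$ is empty. If it holds for $u$, and $ub_i$ is the next prefix, then Lemma~\ref{lem_section} gives an integer $e\equiv 1\pmod{m_i}$ with
\[
s(gub_i)=s(gu)x_i^e\ \in\ \widehat L\,\bigl(\widehat u\,x_i^{e-1}\,\widehat u^{\,-1}\bigr)\,\widehat u\,x_i\ =\ \widehat L\,\widehat u\,x_i.
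\]
Taking $u=w_l$ yields $s(gw_l)\in\widehat L\,\widehat w_l=\widehat L$, and \eqref{eq_reduction} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_H4}]
By Proposition~\ref{prop_powers} with $N=3$, the group $H_4$ contains $K=H(8,8,8,8)$. Apply Theorem~\ref{thm_transfer} with every $m_i=7$. Then
\[
Q=(G_1*G_3)\times(G_2*G_4)
\]
contains $F_2\times F_2$, so by Theorem~\ref{thm_Mihailova} it has a finitely generated subgroup $L$ with undecidable membership. Membership in $\widehat L$ is then undecidable within $K$, and hence within $H_4$.
\end{proof}

\section{Membership problems in graph products of finite groups}\label{sec_graphproducts}

To use Theorem~\ref{thm_transfer} when $n\geq 5$, we need a replacement for the subgroup $F_2\times F_2$. The goal of this section is the following result.

\begin{theorem}\label{thm_graphproduct}
For each $n\geq 4$ there is an integer $m(n)$ with the following property. Every graph product over the $n$-cycle of finite groups of order at least $m(n)$ contains a finitely generated subgroup in which membership is undecidable.
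\end{theorem}

Until the final proof of this section, we assume that $n$ is even. Let $Q$ be the graph product of finite groups $G_1,\dots,G_n$ over the $n$-cycle, and let $T=G_1\times\dots\times G_n$. We begin by choosing some colourings of $T$.

\begin{lemma}\label{lem_colours}
There is an integer $m(n)$ such that, if $|G_i|\geq m(n)$ for all $i$, then there are functions $\iota_1,\dots,\iota_n\colon T\to\{0,1,2\}$ with the following properties.
\begin{itemize}
\item[(C1)] The function $\iota_j$ does not depend on the coordinates $j-1$ and $j+1$.
\item[(C2)] Suppose we are given an index $l$, three tuples in $T$, not necessarily distinct, and a colour $d_j\in\{0,1,2\}$ for each $j\neq l\pm1$. Then there is $z\in G_l$ such that, after the $l$th coordinate of any of the three tuples is replaced by $z$, the function $\iota_j$ takes the value $d_j$ for every $j\neq l\pm1$.
\end{itemize}
\end{lemma}
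\begin{proof}
The group structure plays no role. Suppose first that each $G_i$ is a set of size $m$. Let $\iota_j$ be a random function of the coordinates other than $j\pm1$, with all values of all the $\iota_j$ chosen uniformly and independently.

Fix the data in (C2). For each $z$, the event that $z$ works prescribes at most $3n$ of the random values, with no conflicts, so it has probability at least $3^{-3n}$. For $j\neq l\pm1$ the coordinate $l$ is an argument of $\iota_j$. So the events for distinct $z$ involve disjoint sets of values, and are independent. There are at most $n3^nm^{3n}$ choices of data, and hence (C2) fails with probability at most
\[
n3^nm^{3n}\bigl(1-3^{-3n}\bigr)^m.
\]
Choose $m=m(n)$ so that this is less than $1$. For larger $G_i$, compose the resulting functions with surjections from the $G_i$ onto sets of size $m(n)$.
\end{proof}

Assume from now on that $|G_i|\geq m(n)$ for all $i$, and fix such functions. Let $\pi\colon Q\to T$ be the natural homomorphism, let $Q_0=\ker\pi$, and write $\iota_j(g)$ for $\iota_j(\pi(g))$. Multiplying $g$ on the right by a suitable element of $G_l$ gives the $l$th coordinate of $\pi(g)$ any desired value, and leaves the other coordinates unchanged. This is how (C2) will be applied.

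\subsection{A map to $F_2\times F_2$}
Let $F$ be the subgroup of elements of even length in $\Gpres{c_0,c_1,c_2}{c_0^2=c_1^2=c_2^2=1}$. It is free of rank two. For $g\in Q$ and $z\in G_j$, define $\lambda(g,z)\in F\times F$ by
\[
\lambda(g,z)=
\begin{cases}
\bigl(c_{\iota_j(g)}c_{\iota_j(gz)},\,1\bigr)&\text{if $j$ is odd,}\\
\bigl(1,\,c_{\iota_j(g)}c_{\iota_j(gz)}\bigr)&\text{if $j$ is even.}
\end{cases}
\]
For $z,z'\in G_j$ we have $\lambda(g,z)\lambda(gz,z')=\lambda(g,zz')$. By (C1) we also have
\begin{equation}\label{eq_parallel}
\lambda(gy,z)=\lambda(g,z)\qquad\text{for }z\in G_j\text{ and }y\in G_{j\pm1}.
\end{equation}
Here $\lambda(g,z)$ and $\lambda(g,y)$ commute, since $j$ and $j\pm1$ have opposite parity.

Let $X$ be the Cayley graph of $Q$ with respect to the set of all syllables, and give the edge from $g$ to $gz$ the label $\lambda(g,z)$. We have just shown that the labels multiply to $1$ around every defining relator of $Q$, read from any vertex. So there is a unique map $p=(p_1,p_2)\colon Q\to F\times F$ with
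\[
p(1)=1\qquad\text{and}\qquad p(gz)=p(g)\lambda(g,z).
\]
As $\lambda(g,z)$ depends on $g$ only through $\pi(g)$, we have
\begin{equation}\label{eq_equivariant}
p(fg)=p(f)p(g)\qquad\text{for }f\in Q_0\text{ and }g\in Q.
\end{equation}
In particular, $p$ restricts to a homomorphism on $Q_0$. We call $z\in G_j$ \emph{neutral at $g$} if $\iota_j(gz)=\iota_j(g)$, or equivalently if $p(gz)=p(g)$.

\begin{lemma}\label{lem_image}
The subgroup $p(Q_0)$ has finite index in $F\times F$.
\end{lemma}
\begin{proof}
Let $g\in Q$ and $\alpha,\beta\in\{0,1,2\}$. By (C2) with $l=3$, there is $z\in G_3$ which is neutral at $g$ and has $\iota_1(gz)=\alpha$. By (C2) with $l=1$, there is $z'\in G_1$ with $\iota_1(gzz')=\beta$. Then $p(gzz')=p(g)(c_\alpha c_\beta,1)$. Using $G_4$ and $G_2$ instead, we obtain $p(g)(1,c_\alpha c_\beta)$. Hence $p\colon Q\to F\times F$ is surjective. Since $Q_0$ has finite index in $Q$, the lemma follows from \eqref{eq_equivariant}.
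\end{proof}

\subsection{The preimage of the diagonal}
For $g\in Q$, let $w(g)$ be the reduced word in $c_0,c_1,c_2$ representing $p_1(g)^{-1}p_2(g)$. The \emph{height} of $g$ is half the length of $w(g)$. For $z\in G_j$, the following holds in $F$:
\begin{equation}\label{eq_move}
w(gz)=
\begin{cases}
c_{\iota_j(gz)}c_{\iota_j(g)}\,w(g)&\text{if $j$ is odd,}\\
w(g)\,c_{\iota_j(g)}c_{\iota_j(gz)}&\text{if $j$ is even.}
\end{cases}
\end{equation}
So the heights of adjacent vertices differ by at most $1$. Let $X_r$ be the subgraph of $X$ induced on the vertices of height at most $r$.

\begin{lemma}\label{lem_connected}
The graph $X_1$ is connected.
\end{lemma}
\begin{proof}
Since $X$ is connected, it suffices to show for each $r\geq 2$ that two vertices of $X_{r-1}$ which are joined in $X_r$ are joined in $X_{r-1}$. Fix $r\geq 2$. We shall assign a component $C(g)$ of $X_{r-1}$ to each vertex $g$ of height $r$, so that
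\begin{itemize}
\item[(a)] every neighbour of $g$ of height $r-1$ lies in $C(g)$;
\item[(b)] $C(g)=C(g')$ whenever $g$ and $g'$ are adjacent and both have height $r$.
\end{itemize}
This is enough. Indeed, if a path has both ends at height $r-1$ and all its other vertices at height $r$, then (a) and (b) put its ends in the same component of $X_{r-1}$.

\smallskip
\emph{Descending indices.} Let $g$ have height $r$, with $w(g)=c_{\alpha_1}\cdots c_{\alpha_{2r}}$. Put $\tau_j(g)=\alpha_1$ for odd $j$, and $\tau_j(g)=\alpha_{2r}$ for even $j$. Call $j$ \emph{descending at $g$} if $\iota_j(g)=\tau_j(g)$.

If $j$ is not descending at $g$, then by \eqref{eq_move} each $z\in G_j$ is either neutral at $g$ or raises the height. If $j$ is descending at $g$, then (C2) provides $z\in G_j$ with $\iota_j(gz)=\alpha_2$ for odd $j$, or $\iota_j(gz)=\alpha_{2r-1}$ for even $j$. The vertex $gz$ then has height $r-1$. Thus $j$ is descending at $g$ if and only if the coset $gG_j$ contains a vertex of height $r-1$. These vertices are pairwise adjacent, so they lie in one component of $X_{r-1}$, which we denote by $[g,j]$. We have the following two rules.
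\begin{itemize}
\item[(D1)] If $j$ and $j+1$ are descending at $g$, then $[g,j]=[g,j+1]$.
\item[(D2)] If $j$ is descending at $g$, and $y\in G_{j\pm1}$ is neutral at $g$, then $j$ is descending at $gy$ and $[g,j]=[gy,j]$.
\end{itemize}
To prove them, choose $z\in G_j$ so that $gz$ has height $r-1$. For (D1), choose also $z'\in G_{j+1}$ so that $gz'$ has height $r-1$. By \eqref{eq_parallel}, the word $w(gzz')$ is $w(g)$ with its first two and last two letters deleted; here we use $r\geq 2$. So $gzz'=gz'z$ is a common neighbour of $gz$ and $gz'$ of height $r-2$. For (D2), equation \eqref{eq_parallel} gives $p(gyz)=p(gz)$. So $gyz=gzy$ has height $r-1$, and it is equal or adjacent to $gz$.

\smallskip
\emph{Good elements.} Call $z\in G_i$ \emph{good at $g$} if it is neutral at $g$ and every index $j\notin\{i-1,i,i+1\}$ is descending at $gz$. We allow $z=1$, regarding the index $i$ as given. These indices $j$ form a non-empty arc of the cycle, so by (D1) the components $[gz,j]$ all coincide. Denote this component by $C_i(g,z)$.

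Let $z,z'\in G_i$ be neutral at $g$. The vertices $g$, $gz$ and $gz'$ have the same image under $p$, and their images under $\pi$ have the same coordinate $i+1$. By (C1) they also have the same value of $\iota_{i+1}$. Apply (C2) to these three vertices with $l=i+1$, taking $d_{i+1}=\iota_{i+1}(g)$ and $d_j=\tau_j(g)$ for $j\notin\{i,i+1,i+2\}$. We obtain a single element
\begin{equation}\label{eq_commongood}
y\in G_{i+1}\quad\text{which is good at each of }g,\ gz\text{ and }gz'.
\end{equation}
In particular, taking $z=z'=1$, every vertex group contains an element which is good at $g$.

Let $y$ be as in \eqref{eq_commongood}. The index $i-1$ is descending at $gy$, and $z$ is neutral at $gy$ by \eqref{eq_parallel}. As $gyz=gzy$, rule (D2) gives
\begin{equation}\label{eq_E1}
C_{i+1}(g,y)=[gy,i-1]=[gzy,i-1]=C_{i+1}(gz,y).
\end{equation}
If moreover $z$ is good at $g$, then (D2) and (D1) give
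\begin{equation}\label{eq_E2}
C_i(g,z)=[gz,i+2]=[gzy,i+2]=[gzy,i+3]=C_{i+1}(gz,y).
\end{equation}
The same equations hold with $z'$ in place of $z$.

\smallskip
\emph{The component $C(g)$.} If $z,z'\in G_i$ are both good at $g$, then \eqref{eq_E1} and \eqref{eq_E2} yield
\[
C_i(g,z)=C_{i+1}(g,y)=C_i(g,z').
\]
So $C_i(g,z)$ depends neither on the good element $z$ nor on $i$. Define $C(g)$ to be this component.

Suppose that $j$ is descending at $g$, and let $y\in G_{j+1}$ be good at $g$. By (D2) and (D1),
\[
[g,j]=[gy,j]=[gy,j-1]=C(g).
\]
This proves (a). For (b), write $g'=gz$ with $z\in G_i$. If $z$ is neutral at $g$, then $C(g)=C(g')$ by \eqref{eq_E1}. If not, then $i$ is descending at $g$, since $z$ does not raise the height. The coset $gG_i=g'G_i$ then contains a vertex of height $r-1$, and $C(g)=C(g')$ follows from (a).
\end{proof}

\begin{cor}\label{cor_equalizer}
The group $D=\{f\in Q_0: p_1(f)=p_2(f)\}$ is finitely generated.
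\end{cor}
\begin{proof}
By \eqref{eq_equivariant} we have $w(fg)=w(g)$ for $f\in D$. So $D$ acts on $X_1$ by left multiplication, freely on vertices. Suppose that $\pi(g)=\pi(g')$ and $w(g)=w(g')$. Then $f=g'g^{-1}$ lies in $Q_0$, and
\[
p_1(f)=p_1(g')p_1(g)^{-1}=p_2(g')p_2(g)^{-1}=p_2(f),
\]
so $f\in D$. On $X_1$ the pair $(\pi(g),w(g))$ takes finitely many values, and hence there are finitely many orbits of vertices. Since $X_1$ is connected and locally finite, $D$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_graphproduct}]
Let $n$ be even, and let $M\leq F\times F$ be as in Theorem~\ref{thm_Mihailova}. By Lemmas~\ref{lem_finiteindex} and~\ref{lem_image}, the group $M_0=M\cap p(Q_0)$ is finitely generated and has undecidable membership within $p(Q_0)$. Put
\[
L=\{f\in Q_0: p(f)\in M_0\}.
\]
As $M$ contains the diagonal, $L$ contains $D$, and $D$ contains the kernel of $p|_{Q_0}$. So $L$ is generated by $D$ together with preimages of finitely many generators of $M_0$. By Corollary~\ref{cor_equalizer}, it is finitely generated. A finite generating set of $Q_0$ maps to one of $p(Q_0)$, and a word in it represents an element of $L$ if and only if its image lies in $M_0$. Hence membership in $L$ is undecidable within $Q_0$, and so within $Q$.

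Now let $n\geq 5$ be odd, and set $m(n)=m(2n-4)$. We have $Q=A*_C(C\times G_n)$, where $A=\gen{G_1,\dots,G_{n-1}}$ is the graph product over a path and $C=G_1*G_{n-1}$. Choose $z\in G_n\setminus\{1\}$. An alternating product of elements of $A\setminus C$ and of $z(A\setminus C)z^{-1}$ becomes a reduced product when the letters $z^{\pm1}$ are counted as factors. Hence $A$ and $zAz^{-1}$ generate a copy of $A*_CA$. This is a graph product over the cycle of even length $2n-4$, and its vertex groups are among the $G_i$. The even case applies to it.
\end{proof}

\section{Undecidability in generalized Higman groups}\label{sec_general}

We can now prove our second main result.

\begin{theorem}\label{thm_main}
Let $n\geq 4$, and let $k_1,\dots,k_n$ be integers different from $0$ and $-1$. Then $H(k_1,\dots,k_n)$ contains a fixed finitely generated subgroup in which membership is undecidable. In particular, this holds for every Higman group $H_n$.
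\end{theorem}
\begin{proof}
Choose an odd prime $N\geq m(n)$ which divides none of the $k_i$. By Proposition~\ref{prop_powers}, our group contains $K=H(k_1^N,\dots,k_n^N)$. Put
\[
m_{i+1}=1+k_i+\dots+k_i^{N-1}=1+\sum_{j=1}^{(N-1)/2}k_i^{2j-1}(1+k_i).
\]
Since $k_i\neq 0,-1$, each term of the last sum is a positive even integer. So $m_{i+1}$ is odd and at least $N$. It also divides $k_i^N-1$. By Theorem~\ref{thm_graphproduct}, the graph product over the $n$-cycle of cyclic groups of orders $m_1,\dots,m_n$ has a finitely generated subgroup with undecidable membership. By Theorem~\ref{thm_transfer} so does $K$, and hence so does $H(k_1,\dots,k_n)$.
\end{proof}

\begin{cor}
Let $n\geq 4$.
\begin{enumerate}
\item[(i)] The subgroup, submonoid and rational subset membership problems are undecidable in $H_n$.
\item[(ii)] The group $H_n$ has a finitely generated subgroup whose distortion is not bounded above by any recursive function.
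\item[(iii)] The two-generator, two-relator group
\[
\Gpres{a,t}{t^n=1,\ a^{-1}(t^{-1}at)a=(t^{-1}at)^2}
\]
contains a fixed finitely generated subgroup in which membership is undecidable.
\end{enumerate}
\end{cor}
\begin{proof}
A finitely generated subgroup is a finitely generated submonoid and a rational subset, which gives (i). The word problem in $H_n$ is decidable \cite{DLU2012,Laun2014}, so a recursive bound on the distortion of a subgroup would let us decide membership in it by a finite search. This gives (ii). The group in (iii) is the semidirect product of $H_n$ with a cyclic group of order $n$ permuting the generators $a_i=t^{-i}at^i$, so it contains $H_n$.
\end{proof}

When every $k_i=1$, the group $H(k_1,\dots,k_n)$ is the right-angled Artin group of the $n$-cycle. In that case Theorem~\ref{thm_main} is due to Mihailova \cite{Mihailova1958} for $n=4$, and to Kazachkov \cite{Kazachkov2026} for $n\geq 5$. Kazachkov's method is different from ours, and produces a subgroup which is free. Our argument gives no such control.

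\begin{question}
Does $H_n$ contain a finitely presented subgroup in which membership is undecidable? Can such a subgroup be free?
\end{question}

Horbez \& Huang \cite{HorbezHuang} study a wider family, in which the relations have the form $a_i^{-1}a_{i+1}^{j_i}a_i=a_{i+1}^{k_i}$. If $|j_i|,|k_i|\geq 2$, then the analogue of \eqref{eq_square} holds only under a divisibility condition on $\beta$, and Construction~\ref{con_section} does not apply.

\begin{question}
Is the subgroup membership problem decidable in the group
\[
\Gpres{a_1,a_2,a_3,a_4}{a_i^{-1}a_{i+1}^2a_i=a_{i+1}^3\ \ (i\in\Z/4\Z)}\,?
\]
\end{question}

\end{document}
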